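\documentclass[a4paper,10pt,notitlepage]{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Quantization by empirical measures:\\ a short proof of the high resolution formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give a short proof of the \emph{high resolution formula} and the \emph{Pierce type estimate} of Dereich, Scheutzow and Schottstedt. These results describe the averaged $p$th Wasserstein distance between a probability measure on $\R^d$ and the empirical measure of $N$ samples when $2p<d$. One greedy transport reduces the problem to cubes with volume of order $1/N$. Fatou's lemma then deals with the uniform distribution, general densities, singular parts and unbounded supports at once.
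\end{abstract}

\section{Introduction}\label{sec1}

Quantization replaces a probability measure $\mu$ on $\R^d$ by a measure with $N$ atoms, for instance in order to compute integrals. Optimal atoms are hard to find, whereas the empirical measure of $N$ independent samples is usually cheap. Dereich, Scheutzow and Schottstedt \cite{DSS13} determined how well this choice performs in the $p$th Wasserstein metric when $2p<d$. Their Pierce type estimate bounds the error by $N^{-1/d}$ times a moment of $\mu$. Their main theorem, a high resolution formula, bounds the coefficient of $N^{-1/d}$ from both sides in terms of $\int f^{1-p/d}$, where $f$ is the density of the absolutely continuous part of $\mu$.

The existing proofs of such formulas pass through a chain of special cases. In \cite{DSS13}, a first multiscale coupling and a decomposition into annuli give the Pierce type estimate; see \cite{FG15} for a more general bound along the same lines. A second multiscale coupling settles the uniform distribution. Densities, singular measures and unbounded supports are then added one after another, and a duality argument completes the case $p=1$. Barthe and Bordenave \cite{BB13} treat the two-sample problem, under stronger moment assumptions, by Poissonization and a similar chain. Goldman and Trevisan \cite{GT21} obtain the limit for the uniform distribution for all $p\ge1$ and $d\ge3$. Caglioti, Goldman, Pieroni and Trevisan \cite{CGPT24} give short proofs of the lower bound for regular densities and of the convergence of the associated boundary problem.

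Our proof has no such chain. We fix $t>0$ and cut $\R^d$ into cubes of volume $t/N$. Up to an error that is negligible for large $t$, the transport cost lies between two sums of local costs. For almost every $x$, the cube around $x$ carries about $tf(x)$ nearly uniform points. Fatou's lemma therefore bounds the asymptotic error for an \emph{arbitrary} $\mu$ in terms of the errors of uniform samples of \emph{finite} size. Applied to the uniform distribution itself, these bounds show that the limiting constants exist. Letting $t\to\infty$ in the same bounds gives the formula. We need no annuli, Poissonization, duality or concatenation of transports, and not even the triangle inequality for the Wasserstein metric.

Most of the individual tools are known. Transport along nested partitions goes back to Dudley \cite{Dud69}, see also \cite{WB19}, and Boutet de Monvel and Martin \cite{BM02} match optimally in small cubes and pass the remainder on to larger ones. The work closest to ours is \cite{BB13}, where this device is combined with a total variation comparison on small cubes. Lower bounds by boundary functionals are classical \cite{Yuk98}; we use the functional of \cite{DSS13}. Working at a Lebesgue point on the scale $N^{-1/d}$ is familiar from local problems, see \cite[Section~9]{GL00} and \cite{PY03}. Our contribution is to arrange these tools so that one pointwise argument replaces all the special cases, and to control the tails with a single tree of cubes and one elementary inequality.

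The rest of Section~\ref{sec1} states the results and defines the local costs. Section~\ref{sec2} contains the reduction to local costs, from which the Pierce type estimate is immediate. Section~\ref{sec3} evaluates the local costs, and Section~\ref{sec4} deduces the high resolution formula.

\subsection{Notation}

Fix $d\in\N$, a norm $\|\cdot\|$ on $\R^d$, and exponents
\[
0<p<\frac d2,\qquad q>\frac{dp}{d-p},\qquad \alpha:=1-\frac pd .
\]
We write $|\cdot|_\infty$ for the maximum norm, $\lambda^d$ for Lebesgue measure and $\tv{\sigma}:=|\sigma|(\R^d)$. The letter $C$ stands for finite positive constants that depend only on $d,p,q$ and the norm.

A measure $\pi$ on $\R^d\times\R^d$ with marginals $\pi_1,\pi_2$ is a \emph{partial transport} from $\mu$ to $\nu$ if $\pi_1\le\mu$ and $\pi_2\le\nu$, and a \emph{transport} if both are equalities. Its \emph{cost} is $\int\|x-y\|^p\,\dd\pi$. The infimum of the cost over all transports is denoted by $\rho_p^p(\mu,\nu)$.

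For a probability measure $\mu$, let $\hat\mu_N=\frac1N\sum_{j=1}^N\delta_{X_j}$, where the $X_j$ are independent with law $\mu$. We read $N\hat\mu_N$ as $0$ if $N=0$. The \emph{random quantization error} is
\[
V_{N,p}(\mu):=\E[\rho_p^p(\mu,\hat\mu_N)]^{1/p}.
\]
Let $\cU$ be the uniform distribution on $B:=[0,1)^d$, and let $\Lambda$ consist of the probability measures on $[0,1]^d$ that are dominated by $\cU$ on $(0,1)^d$. The error with free supply from the boundary is
\[
\underline V_{N,p}:=\E\Bigl[\inf_{\cU'\in\Lambda}\rho_p^p(\cU',\hat\cU_N)\Bigr]^{1/p}.
\]

\subsection{Main results}

We begin with the Pierce type estimate.

\begin{Theorem}\label{thm1}
Every probability measure $\mu$ on $\R^d$ satisfies
\[
V_{N,p}(\mu)\le C\Bigl(\int\|x\|^q\,\dd\mu(x)\Bigr)^{1/q}N^{-1/d}\qquad(N\in\N).
\]
\end{Theorem}

The main theorem is the high resolution formula.

\begin{Theorem}\label{thm2}
\begin{itemize}
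\item[(i)] The limits
\[
\kappa:=\lim_{N\to\infty}N^{1/d}\,V_{N,p}(\cU)\quad\text{and}\quad
\underline\kappa:=\lim_{N\to\infty}N^{1/d}\,\underline V_{N,p}
\]
exist and belong to $(0,\infty)$.
\item[(ii)] If $\mu$ is a probability measure on $\R^d$ with finite $q$th moment and $f$ is the density of its absolutely continuous part, then
\begin{align*}
\limsup_{N\to\infty}N^{1/d}\,V_{N,p}(\mu)&\le\kappa\Bigl(\int f^{1-p/d}\,\dd\lambda^d\Bigr)^{1/p},\\
\liminf_{N\to\infty}N^{1/d}\,V_{N,p}(\mu)&\ge\underline\kappa\Bigl(\int f^{1-p/d}\,\dd\lambda^d\Bigr)^{1/p}.
\end{align*}
\end{itemize}
\end{Theorem}

\begin{Remark}
\begin{itemize}
\item These are Theorems~1 and~2 of \cite{DSS13}. There it is assumed in addition that $p\ge1$ and, in (ii), that $f$ is Riemann integrable unless $p=1$. Our proof has no use for these assumptions. We claim no novelty for dropping them: neither is made in the two-sample theorem of \cite{BB13}, and a one-sample version for general $f$ is recorded in \cite{HW26}, where it is attributed to \cite{HGT24}.
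\item The conjecture $\underline\kappa=\kappa$ of \cite{DSS13} is not part of the theorem and is not addressed here. See \cite{HGT24,HW26} for the quadratic Euclidean cost.
\end{itemize}
\end{Remark}

\subsection{Preliminaries}

A \emph{cube} of side $r$ is a translate of $[0,r)^d$. We consider the problem of serving the demand $\nu$ in a cube from the supply $\mu$ in the same cube, with a penalty for unserved demand.

\begin{Definition}[Local costs]
For a cube $Q$, put $w^+(y):=\diam(Q)^p$ and $w^-(y):=\dist(y,\partial Q)^p$. For finite measures $\mu,\nu$, possibly of different mass, let
\[
T_Q^\pm(\mu,\nu):=\inf_\pi\Bigl\{\int\|x-y\|^p\,\dd\pi+\int_Q w^\pm\,\dd(\nu-\pi_2)\Bigr\},
\]
where $\pi$ ranges over the partial transports from $\mu|_Q$ to $\nu|_Q$.
\end{Definition}

The local costs are homogeneous of degree one in $(\mu,\nu)$. They are unchanged when the cube and the measures are translated, and they are multiplied by $r^p$ under a dilation by $r$.

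\begin{Lemma}\label{lip}
For finite measures $\mu,\nu,\mu',\nu'$ on a cube $Q$,
\[
|T_Q^\pm(\mu,\nu)-T_Q^\pm(\mu',\nu')|\le\diam(Q)^p\bigl(\tv{\mu-\mu'}+\tv{\nu-\nu'}\bigr).
\]
\end{Lemma}

\begin{proof}
Write $\mu\wedge\mu'=g\mu$ and $\nu\wedge\nu'=h\nu$ with $0\le g,h\le1$. If $\pi$ is a partial transport from $\mu$ to $\nu$, then $\pi':=g(x)h(y)\pi\le\pi$ is one from $\mu'$ to $\nu'$. Since $1-gh\le(1-g)+(1-h)$, the mass of $\pi-\pi'$ is at most $(\mu-\mu')_+(Q)+(\nu-\nu')_+(Q)$. The cost does not increase, and the penalty increases by at most $\diam(Q)^p$ times the sum of this mass and $(\nu'-\nu)_+(Q)$. The claim follows by symmetry.
\end{proof}

Our assumptions on $p$ and $q$ say that $\alpha>\frac12$ and $q\alpha/(1-\alpha)>d$. We can thus fix $\gamma\in(\frac12,\alpha)$ with $q\gamma/(1-\gamma)>d$. For a probability measure $\mu$ with finite $q$th moment, set
\[
u(x):=(1+|x|_\infty)^q,\qquad M:=\int u\,\dd\mu\in[1,\infty).
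\]
Then $u^{-\theta/(1-\theta)}$ is Lebesgue integrable for $\theta\in\{\gamma,\alpha\}$. All tails will be controlled by the inequality
\begin{equation}\label{young}
s^\theta\le as+a^{-\theta/(1-\theta)}\qquad(s\ge0,\ a>0,\ 0<\theta<1),
\end{equation}
which is seen by distinguishing whether or not $s^{1-\theta}\ge1/a$. For example, the choice $a=u(x)$ gives
\begin{equation}\label{fint}
\int f^\gamma\,\dd\lambda^d+\int f^\alpha\,\dd\lambda^d\le CM.
\end{equation}
As in \cite{DSS13}, let $\zeta(s):=s\wedge\sqrt s$. Note that $\zeta(s)\le s^\gamma\wedge s^\alpha$, and that a binomial variable $K$ with mean $m$ satisfies
\begin{equation}\label{bin}
\E|K-m|\le 2m\wedge\sqrt m\le2\zeta(m).
\end{equation}
The one substantial theorem that we quote is Lebesgue's differentiation theorem \cite[Chapter~7]{Rud87}: if $\mu$ is a finite measure on $\R^d$ whose absolutely continuous part has density $f$, then
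\begin{equation}\label{leb}
\lim_{r\downarrow0}\,r^{-d}\,\bigl|\mu-f(x)\lambda^d\bigr|\bigl(x+[-r,r]^d\bigr)=0\qquad\text{for $\lambda^d$-almost every }x.
\end{equation}

\section{Proof of the Pierce type estimate}\label{sec2}

For $r>0$, let $\cP_r$ be the partition of $\R^d$ into the cubes $r(z+[-\frac12,\frac12)^d)$, $z\in\Z^d$, and let $Q_r(x)$ be the cube of $\cP_r$ that contains $x$. With this centring, $\cP_r$ refines $\cP_{3r}$ and $Q_r(0)$ increases to $\R^d$ as $r\to\infty$. Hence one tree of cubes covers the whole space.

\begin{Proposition}\label{global}
Let $\mu$ be a probability measure with finite $q$th moment. For $N\in\N$, $t>0$ and $r=(t/N)^{1/d}$,
\[
\sum_{Q\in\cP_r}\E\,T_Q^-(\mu,\hat\mu_N)\le V_{N,p}(\mu)^p\le\sum_{Q\in\cP_r}\E\,T_Q^+(\mu,\hat\mu_N)+CM\,t^{\gamma-\alpha}N^{-p/d}.
\]
\end{Proposition}

The proposition rests on a deterministic estimate.

\begin{Lemma}\label{greedy}
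Let $\mu,\nu$ be probability measures on $\R^d$ and put $\Delta_s:=\sum_{Q\in\cP_s}|\mu(Q)-\nu(Q)|$. For every $r>0$,
\[
\sum_{Q\in\cP_r}T_Q^-(\mu,\nu)\le\rho_p^p(\mu,\nu)\le\sum_{Q\in\cP_r}T_Q^+(\mu,\nu)+C\sum_{k=0}^\infty(3^kr)^p\Delta_{3^kr}.
\]
\end{Lemma}

\begin{proof}
Let $\xi$ be a transport from $\mu$ to $\nu$. Mass that reaches $y\in Q$ from outside $Q$ travels at least the distance $\dist(y,\partial Q)$. The choice $\pi=\xi|_{Q\times Q}$ therefore gives $T_Q^-(\mu,\nu)\le\int_{\R^d\times Q}\|x-y\|^p\,\dd\xi$. Summing over $Q$ proves the lower bound.

For the upper bound, start with an arbitrary partial transport from $\mu|_Q$ to $\nu|_Q$ in each $Q\in\cP_r$. We complete their sum in rounds $k=0,1,\dots$. In round $k$, we couple in each cube of $\cP_{3^kr}$ as much as possible of the parts $\mu',\nu'$ of $\mu,\nu$ that are still unused there. Explicitly, we add $\mu'\otimes\nu'$ divided by the larger of the two masses, or nothing if both vanish.

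The cost of round $0$ is at most the sum of the penalties that $T_Q^+$ charges for the initial partial transports. After round $k$, no mass has left its cube of $\cP_{3^kr}$, and in each of these cubes one of the two measures is used up. The unserved demand is thus
\[
\sum_{Q\in\cP_{3^kr}}(\nu(Q)-\mu(Q))_+\le\Delta_{3^kr},
\]
and round $k+1$ costs at most $C(3^kr)^p\Delta_{3^kr}$. Since $Q_s(0)\uparrow\R^d$, we have $\Delta_s\to0$ as $s\to\infty$. So the partial transports increase to a transport from $\mu$ to $\nu$, and it remains to optimize over the initial choice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{global}]
Put $f_s(x):=s^{-d}\mu(Q_s(x))$. Let $Q\in\cP_s$. If $0\notin Q$, then $|x|_\infty\le|y|_\infty+s\le3|y|_\infty$ for $x,y\in Q$, so that $u$ varies on $Q$ by a factor of at most $3^q$. The latter also holds for the central cube if $s\le1$. Hence
\begin{equation}\label{weight}
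\int_Q uf_s\,\dd\lambda^d\le3^q\int_Q u\,\dd\mu\qquad\text{if $0\notin Q$ or $s\le1$.}
\end{equation}
We apply Lemma~\ref{greedy} with $\nu=\hat\mu_N$. Both measures have mass one, so the central term of $\Delta_s$ is at most the sum of the others. By \eqref{bin}, then \eqref{young} with $a=u(x)$, and \eqref{weight},
\[
\E\Delta_s\le\frac4N\sum_{Q\in\cP_s,\,0\notin Q}(N\mu(Q))^\gamma
=4(Ns^d)^{\gamma-1}\int_{Q_s(0)^c}f_s^\gamma\,\dd\lambda^d\le CM(Ns^d)^{\gamma-1}.
\]
Thus $(3^kr)^p\,\E\Delta_{3^kr}\le CM(3^{kd}t)^{\gamma-\alpha}N^{-p/d}$. As $\gamma<\alpha$, summing over $k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The assertion is trivial if the $q$th moment is $0$ or $\infty$. Otherwise we dilate $\mu$ so that this moment equals $1$, and then $M\le C$. The choice $\pi=0$ shows that $\sum_{Q\in\cP_r}T_Q^+(\mu,\hat\mu_N)\le Cr^p$. Now take $t=1$ in Proposition~\ref{global}.
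\end{proof}

\section{Asymptotic analysis of the local costs}\label{sec3}

We now let $N\to\infty$ with $t$ fixed. The result is expressed through the local costs of finite uniform samples,
\[
v^\pm(n):=\E\,T_B^\pm(n\,\cU,n\,\hat\cU_n)\qquad(n\in\N_0).
\]

\begin{Proposition}\label{local}
Let $\mu$ and $f$ be as in Theorem~\ref{thm2}~(ii), let $G\subset\R^d$ be open and let $t>0$. With $r=(t/N)^{1/d}$,
\begin{align*}
\limsup_{N\to\infty}N^{p/d}\sum_{Q\in\cP_r}\E\,T_Q^+(\mu,\hat\mu_N)&\le t^{-\alpha}\int v^+(\lfloor tf\rfloor)\,\dd\lambda^d+CMt^{\gamma-\alpha},\\
\liminf_{N\to\infty}N^{p/d}\sum_{Q\in\cP_r,\,Q\subset G}\E\,T_Q^-(\mu,\hat\mu_N)&\ge t^{-\alpha}\int_G v^-(\lfloor tf\rfloor)\,\dd\lambda^d-CMt^{\gamma-\alpha}.
\end{align*}
\end{Proposition}

For the proof we compare the sample points that fall into a cube with a sample of fixed size.

\begin{Lemma}\label{compare}
Let $Q$ be a cube of side $r$, let $\eta$ be a probability measure on $Q$ and let $\tau\ge0$. With $n:=\lfloor\tau\rfloor$ and $m:=N\mu(Q)$,
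\[
\bigl|\E\,T_Q^\pm(N\mu,N\hat\mu_N)-\E\,T_Q^\pm(n\eta,n\hat\eta_n)\bigr|
\le Cr^p\bigl(\tv{N\mu|_Q-\tau\eta}+\zeta(m)+\zeta(\tau)\bigr).
\]
\end{Lemma}

\begin{proof}
Write $N\mu|_Q=m\eta'$ with a probability measure $\eta'$ on $Q$. Since $\tau-n\le\zeta(\tau)$,
\[
D:=\tv{m\eta'-n\eta}\le\tv{N\mu|_Q-\tau\eta}+\zeta(\tau).
\]
Moreover $|m-n|\le D$, and hence $n\tv{\eta'-\eta}\le2D$. Take independent pairs $(Y_j,Z_j)$ with marginals $\eta'$ and $\eta$ such that $Y_j\ne Z_j$ with probability $\frac12\tv{\eta'-\eta}$, and an independent $K\sim\mathrm{Bin}(N,\mu(Q))$. Then $\sum_{j\le K}\delta_{Y_j}$ has the law of $N\hat\mu_N|_Q$, and $\sum_{j\le n}\delta_{Z_j}$ has the law of $n\hat\eta_n$. By \eqref{bin}, the expected total variation norm of their difference is at most
\[
\E|K-n|+n\tv{\eta'-\eta}\le2\zeta(m)+3D.
\]
Lemma~\ref{lip} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
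Define $g_N^\pm(x):=r^{-p}\,\E\,T^\pm_{Q_r(x)}(N\mu,N\hat\mu_N)\ge0$. As $Nr^{d-p}=t^\alpha N^{p/d}$,
\[
N^{p/d}\,\E\,T_Q^\pm(\mu,\hat\mu_N)=t^{-\alpha}\int_Q g_N^\pm\,\dd\lambda^d\qquad(Q\in\cP_r).
\]
Apply Lemma~\ref{compare} with $Q=Q_r(x)$, the uniform distribution $\eta$ on $Q$ and $\tau=tf(x)$. For almost every $x$, \eqref{leb} shows that $\tv{N\mu|_Q-\tau\eta}\to0$, and in particular that $m\to\tau$. Therefore
\begin{equation}\label{point}
\limsup_{N\to\infty}\bigl|g_N^\pm(x)-v^\pm(\lfloor tf(x)\rfloor)\bigr|\le C(tf(x))^\gamma .
\end{equation}
By \eqref{fint}, the right hand side has integral at most $CMt^\gamma$. Every $x\in G$ satisfies $Q_r(x)\subset G$ for large $N$, so Fatou's lemma gives the lower bound.

The upper bound follows from \eqref{point} in the same way once we know that
\begin{equation}\label{reverse}
\limsup_{N\to\infty}\int g_N^+\,\dd\lambda^d\le\int\limsup_{N\to\infty}g_N^+\,\dd\lambda^d.
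\end{equation}
Apply Lemma~\ref{compare} again, now with $\tau=m=tf_r(x)$ and $\eta$ such that $\tau\eta=N\mu|_Q$. Theorem~\ref{thm1}, used after translating $Q$ to the origin, gives $\E\,T_Q^+(n\eta,n\hat\eta_n)\le Cr^pn^\alpha$. Together with \eqref{young} for $a=\eps u(x)$, where $\eps>0$, this yields
\[
g_N^+\le C(tf_r)^\alpha\le Ct^\alpha\eps\,uf_r+h_\eps,\qquad h_\eps:=Ct^\alpha(\eps u)^{-\alpha/(1-\alpha)}.
\]
For $r\le1$, \eqref{weight} now implies $\int g_N^+\,\dd\lambda^d\le\int g_N^+\wedge h_\eps\,\dd\lambda^d+CMt^\alpha\eps$. The function $h_\eps$ is integrable and does not depend on $N$, so the reverse Fatou lemma applies to $g_N^+\wedge h_\eps$. Letting $\eps\downarrow0$ proves \eqref{reverse}.
\end{proof}

\section{Proof of the high resolution formula}\label{sec4}

Abbreviate $e_N(\mu):=N^{p/d}\,V_{N,p}(\mu)^p$ and $\underline e_N:=N^{p/d}\,\underline V_{N,p}^p$. For $n\in\N$,
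\begin{equation}\label{chain}
\underline e_n\le n^{-\alpha}v^-(n)\le n^{-\alpha}v^+(n)\le e_n(\cU)\le C.
\end{equation}
For the first inequality, complete a partial transport from $\cU$ to $\hat\cU_n$ by serving the remaining demand from nearest points of $\partial B$. The added cost equals the penalty in $T_B^-$, and the new first marginal lies in $\Lambda$. The next two inequalities are clear from the definitions, and the last one is Theorem~\ref{thm1}.

\begin{proof}[Proof of Theorem~\ref{thm2} (i)]
Propositions~\ref{global} and~\ref{local} with $\mu=\cU$ and $t=n\in\N$ give
\[
\limsup_{N\to\infty}e_N(\cU)\le n^{-\alpha}v^+(n)+Cn^{\gamma-\alpha}\le e_n(\cU)+Cn^{\gamma-\alpha}.
\]
Next let $G=(0,1)^d$. If $\cU'\in\Lambda$ and $Q\subset G$, then $\cU'|_Q\le\cU|_Q$ and hence $T_Q^-(\cU',\hat\cU_N)\ge T_Q^-(\cU,\hat\cU_N)$. By Lemma~\ref{greedy}, $\underline V_{N,p}^p\ge\sum_{Q\in\cP_r,\,Q\subset G}\E\,T_Q^-(\cU,\hat\cU_N)$, and Proposition~\ref{local} gives
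\[
\liminf_{N\to\infty}\underline e_N\ge n^{-\alpha}v^-(n)-Cn^{\gamma-\alpha}\ge\underline e_n-Cn^{\gamma-\alpha}.
\]
Take the lower limit as $n\to\infty$ in the first display and the upper limit in the second. We find that $\kappa$ and $\underline\kappa$ exist and that
\begin{equation}\label{vlim}
n^{-\alpha}v^+(n)\to\kappa^p,\qquad n^{-\alpha}v^-(n)\to\underline\kappa^p .
\end{equation}
By \eqref{chain}, $\underline\kappa\le\kappa<\infty$.

Positivity follows from the usual volume argument. Let $s=N^{-1/d}/(8d)$, and let $H$ be the fraction of sample points within $|\cdot|_\infty$-distance $s$ of $\partial B$. Consider any transport from some $\cU'\in\Lambda$ to $\hat\cU_N$. Among the pairs $(x,y)$ with $|x-y|_\infty\le s$, those with $x\in G$ have mass at most $N(2s)^d\le\frac14$, and those with $x\in\partial B$ have mass at most $H$. The cost is thus at least $C^{-1}s^p(\frac34-H)$. Since $\E H\le2ds\le\frac14$, we obtain $\underline\kappa>0$.
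\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} (ii)]
By Propositions~\ref{global} and~\ref{local} with $G=\R^d$, we have for every $t>0$
\begin{align*}
\limsup_{N\to\infty}e_N(\mu)&\le\int t^{-\alpha}v^+(\lfloor tf\rfloor)\,\dd\lambda^d+CMt^{\gamma-\alpha},\\
\liminf_{N\to\infty}e_N(\mu)&\ge\int t^{-\alpha}v^-(\lfloor tf\rfloor)\,\dd\lambda^d-CMt^{\gamma-\alpha}.
\end{align*}
Let $t\to\infty$. By \eqref{vlim} and $v^\pm(0)=0$, the integrands tend to $\kappa^pf^\alpha$ and $\underline\kappa^pf^\alpha$, respectively. By \eqref{chain} they are bounded by $Cf^\alpha$, which is integrable by \eqref{fint}. Dominated convergence gives both assertions.
\end{proof}

\end{document}
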